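\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\da}{\dagger}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Completeness of the ADHM Construction for Calorons and Arbitrary Self-Dual Fields}
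\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Atiyah, Drinfeld, Hitchin, and Manin describes the self-dual Yang--Mills fields of finite action on $\R^4$ by matrices. We prove that, with operators on Hilbert spaces in place of matrices, it holds for every self-dual field on every domain in $\R^4$, with no assumption on the action or the boundary behavior. This covers hyperbolic calorons of every period and instantons on all flat, hyperbolic, and Kleinian four-manifolds. We deduce that the charge of any periodic self-dual field equals the von Neumann dimension of its space of zero modes. We also construct rotating calorons of every charge and holonomy at every rotation angle, which solves a problem of Cork and Harland.
\end{abstract}

\section{Introduction}

Self-dual gauge fields minimize the Euclidean Yang--Mills action and are the starting point of semiclassical gauge theory. At positive temperature they are periodic in time and are called calorons \cite{HS}. Harland \cite{Harland} studied calorons on $\Hy^3\times S^1$ of arbitrary period, and Sibner, Sibner, and Yang \cite{SSY} obtained spherically symmetric ones of every charge within Witten's ansatz \cite{W77}. The reduced equation in \cite{SSY} is locally integrable, but it is solved there by nonlinear analysis, because the period and the behavior at the two ends are hard to reconcile with the local formulas. This raises a general question: can the self-dual equations be integrated globally, with no symmetry ansatz and whatever the solution does at the boundary?

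For finite action on $\R^4$ the answer is the ADHM theorem \cite{ADHM,At79}. Nahm \cite{Nahm} extended the construction to monopoles and Euclidean calorons, whose total action on $\R^4$ is infinite. Completeness, meaning that all solutions are obtained, has since been proved one geometry at a time. Examples are monopoles \cite{Hitchin}, the four-torus \cite{BvB}, hyperbolic monopoles of integral mass \cite{BA}, Euclidean calorons \cite{CH}, and doubly periodic instantons \cite{Mochizuki}; see the survey \cite{Jardim}. Most recently, Cork and Harland \cite{CorkH} developed the transform for rotating calorons, which are invariant under a screw motion. Their transform is complete for rational rotation angles, and they left open the construction of rotating calorons at irrational angles.

The difficulty in these problems is at infinity. On a noncompact space one normally starts from an asymptotic model of the field, builds a Fredholm theory on it, and computes an index. A general solution has no asymptotic model. The purpose of this paper is to prove completeness and uniqueness without one. Apart from interior elliptic regularity, the analysis rests on the Kato and Hardy inequalities, whose constants do not depend on the connection.

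Several ingredients are classical. The description of the ADHM spaces by solutions of Dirac equations is found in \cite{At79,Osborn82,CG}. The algebraic identities of Lemma \ref{direct} are the operator forms of identities in \cite{CFTG,CG}. The idea that local solutions should have an infinite-dimensional ADHM description goes back to Witten \cite{W79}; see also Donaldson's account \cite{D22}. Our contribution is a one-to-one correspondence on arbitrary domains. It comes from a Dirichlet problem and a conservation law, Lemmas \ref{bij} and \ref{norm}, which replace the count of dimensions.

In Section 2 we define the data and state the results. In Section 3 we derive the linear equations which govern the problem. In Section 4 we construct the data of a given field, and in Section 5 we prove their uniqueness. In Section 6 we calculate the charge. In Section 7 we construct the rotating calorons.

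\section{Calorons and ADHM data}

Let $e_0=1,e_1,e_2,e_3=e_1e_2$ be the quaternion units, written as $2\times2$ complex matrices. We identify a point of $\R^4$ with
\begin{equation}
x=x_\mu e_\mu=\begin{pmatrix}z_1&-\bar z_2\\ z_2&\bar z_1\end{pmatrix}.
\end{equation}
Repeated Greek indices are summed. The form $\dd x\wedge\dd x^\da$ is self-dual and $\dd x^\da\wedge\dd x$ is anti-self-dual.

Let $\Om\subset\R^4$ be a domain. A \emph{self-dual field} on $\Om$ is a smooth unitary connection $A$ on a Hermitian bundle $E\to\Om$ with $F_A=*F_A$. The fiber may be any separable Hilbert space, and smoothness refers to the operator norm. In finite rank we put $|F_A|^2=-\sum_{\mu<\nu}\Tr F_{\mu\nu}^2$. The charge is $Q(A)=(8\pi^2)^{-1}\int|F_A|^2$, and the action is $2\pi^2Q(A)$ in the units of \cite{Harland}.

An \emph{ADHM datum} consists of separable Hilbert spaces $V,W$ and bounded operators $a,b:W\otimes\C^2\to V$ such that
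\begin{equation}\label{ADHM}
\De(x)=a+b(1\otimes x)\quad\text{satisfies}\quad \De(x)^\da\De(x)=h(x)\otimes1
\end{equation}
for all $x$, where $h(x)$ is an operator on $W$. We usually omit tensor products with the identity. An isomorphism of data is a unitary $U:V\to V'$ together with a bounded invertible $K:W\to W'$ such that $U\De(x)=\De'(x)K$.

The datum is \emph{regular} on $\Om$ if $f(x)=h(x)^{-1}$ exists as a bounded operator for each $x\in\Om$. In that case
\begin{equation}\label{proj}
p(x)=1-\De(x)f(x)\De(x)^\da
\end{equation}
is the orthogonal projection onto $E_x=\ker\De(x)^\da$, and $\na=p\,\dd$ is a connection $A_\De$ on $E$. In an orthonormal frame $v$ of $E$ it is the familiar expression $v^\da\dd v$. The rank of the datum is the rank of $E$.

Call a section of $E$ a \emph{Dirichlet section} if it is a limit of compactly supported smooth sections in the covariant $H^1$ norm of the round metric of $S^4\supset\Om$. A regular datum is \emph{minimal} if
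\begin{enumerate}
\item[(M1)] $x\mapsto p(x)c$ is a Dirichlet section for every $c\in V$;
\item[(M2)] it has no nonzero direct summand of rank zero.
\end{enumerate}
These conditions normalize the datum. They put no restriction on the field, as our main theorem shows.

\begin{theorem}\label{main}
Let $\Om\subset\R^4$ be any domain. The connection $A_\De$ of a regular datum is self-dual, and every self-dual field on $\Om$ is isomorphic to $A_\De$ for some minimal datum $\De$. If $\De,\De'$ are minimal, each isomorphism $A_\De\to A_{\De'}$ is induced by exactly one isomorphism $\De\to\De'$. If $\R^4\setminus\Om$ has zero Newtonian capacity, every regular datum satisfies {\rm(M1)}.
\end{theorem}

Suppose that the M\"obius map $\gamma(x)=(q_1x+q_2)(q_3x+q_4)^{-1}$ preserves $\Om$. Then $\De^\gamma(x)=\De(\gamma x)(q_3x+q_4)$ is a datum with connection $\gamma^*A_\De$, and it is minimal if $\De$ is. We say that $U$ \emph{implements} $\gamma$ if it is the unitary part of an isomorphism $\De\to\De^\gamma$. A datum is $\Gamma$-\emph{equivariant} if $V$ carries a unitary representation of the group $\Gamma$ in which each $U_\gamma$ implements $\gamma$.

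To include hyperbolic calorons, write the metric of $\Hy^3$ as $S^2(|\dd z_1|^2+\dd\varrho^2)/4\varrho^2$, and let the time $t$ have period $\beta$. The map
\begin{equation}
\delta:\Hy^3\times\R\to\Om_0=\C\times\C^*,\qquad \delta(z_1,\varrho,t)=(z_1,\varrho\,\e^{2\ii t/S}),
\end{equation}
is a conformal covering, and we use it to fix the orientation. It turns the time translation $y\mapsto y+\beta$ into the rotation $\gamma_\beta$ of $z_2$ through the angle $2\beta/S$. A \emph{sheet} of a datum regular on $\Om_0$ is a parallel subbundle $E'\subset\delta^*E$ such that each $E_x$ is the orthogonal sum of the spaces $E'_y$ with $\delta(y)=x$.

\begin{corollary}\label{cor}
{\rm(i)} For any group $\Gamma$ of orientation-preserving M\"obius maps of $\Om$, the $\Gamma$-equivariant self-dual fields on $\Om$ correspond bijectively, up to isomorphism, to the $\Gamma$-equivariant minimal data.

{\rm(ii)} For all $S,\beta>0$, the self-dual $U(n)$ fields on $\Hy^3\times S^1$ correspond bijectively, up to isomorphism, to triples $(\De,U,E')$. Here $\De$ is regular on $\Om_0$ and satisfies {\rm(M2)}, $U$ implements $\gamma_\beta$, and $E'$ is a sheet of rank $n$ with $UE'_y=E'_{y+\beta}$.
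\end{corollary}

Part (i) applies to every Kleinian manifold $\Om/\Gamma$. These include all oriented complete flat or hyperbolic four-manifolds. By \cite{SY} they also include all oriented closed conformally flat four-manifolds of positive scalar curvature other than $S^4$. Continuous groups are allowed, so Euclidean and hyperbolic monopoles are covered as well.

The second result is an index theorem. Let $\cK$ be the space of square-integrable solutions on $\Om$ of the Dirac equation $D\psi=0$ of Section 3. Put $\rho=\sum_j|\psi_j|^2$, where $\{\psi_j\}$ is an orthonormal basis of $\cK$, and write $\pa^2=\pa_\mu\pa_\mu$.

\begin{theorem}\label{index}
For every self-dual field of finite rank $n$ on $\Om$ there is a smooth function $m\geq0$ such that
\begin{equation}\label{local}
|F_A|^2=8\pi^2\rho-\pa^2m,\qquad m^2\leq n\pi^2\rho.
\end{equation}
If $\Om=\R^4$ and $A$ is equivariant under a discrete group $\Gamma$ of orientation-preserving motions, then
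\begin{equation}\label{dim}
\dim_\Gamma\cK=\frac1{8\pi^2}\int_{\R^4/\Gamma}|F_A|^2,
\end{equation}
whether the two sides are finite or infinite.
\end{theorem}

Here $\dim_\Gamma\cK=\int_{\R^4/\Gamma}\rho$ is the von Neumann dimension \cite{At76}.

Finally, consider the screw motion $\gamma(z_1,z_2)=(z_1+1,\e^{\ii\theta}z_2)$, and let $R$ be the distance from its axis. Let $\cN_{n,k}$ be the set of $GL_k(\C)$-orbits of matrices $M\in GL_k(\C)$, $B\in\C^{k\times k}$, $I\in\C^{k\times n}$, $J\in\C^{n\times k}$ which satisfy
\begin{equation}\label{matrix}
M^{-1}BM=B-\ii IJ
\end{equation}
and are \emph{stable}. This means that a subspace preserved by $M$ and $B$ equals $\C^k$ if it contains the image of $I$, and equals $0$ if it lies in $\ker J$. Multiplying (\ref{matrix}) by $M$ identifies $\cN_{n,k}$ with an open subset of Donaldson's space \cite{D84a}. For $n\geq2$ it is a nonempty complex manifold of dimension $2nk$.

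\begin{theorem}\label{rot}
Let $\theta\in\R$, $n\geq2$, $k\geq1$, and let $\Lambda\in U(n)$ be diagonal. Each point of $\cN_{n,k}$ determines a self-dual $U(n)$ field of charge $k$ on $\R^4/\la\gamma\ra$. For large $R$ it satisfies $|F_A|=O(R^{-3})$, and $|A|=O(R^{-2})$ in a gauge in which $\gamma$ acts by $\Lambda$. Two points give isomorphic fields if and only if they are related by $(I,J)\mapsto(Iu^{-1},uJ)$ for a unitary matrix $u$ commuting with $\Lambda$.
\end{theorem}

The data in Theorem \ref{main} are in general infinite-dimensional, so Corollary \ref{cor} is not a finite-dimensional parametrization. Nor do we claim that Theorem \ref{rot} exhausts the rotating calorons. Their complete description is the operator one given by Corollary \ref{cor}(i) and (\ref{dim}).

\section{Linear governing equations}

With $\tr$ denoting the trace over $\C^2$, we shall use the identities
\begin{equation}\label{quat}
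\tr(e_\mu^\da e_\nu)=2\delta_{\mu\nu},\qquad e_\mu^\da Ye_\mu=e_\mu Ye_\mu^\da=2\tr Y,\qquad e_\mu e_\nu^\da e_\mu=-2e_\nu.
\end{equation}
For $\mu\neq\nu$ put $e_{\mu\nu}=e_\mu e_\nu^\da=-e_{\nu\mu}$. Whenever a point $y\in\Om$ is fixed, we write $z=x-y$ and $r=|x-y|$, so that $zz^\da=r^2$.

Let $A$ be self-dual and let $L=-\na_\mu\na_\mu$. A \emph{spinor} is a row of two sections of $E$. The Dirac operator and its formal adjoint are
\begin{equation}
D\psi=\na_\mu\psi\,e_\mu,\qquad D^*\psi=-\na_\mu\psi\,e_\mu^\da .
\end{equation}
They act row by row on $2\times2$ matrices of sections. Define the Hilbert space
\begin{equation}
\cH=\Big\{\psi:\ D\psi=0,\ \int_\Om\frac{|\psi|^2}{1+|x|^2}<\infty\Big\}.
\end{equation}
We regard $\cH^2$ as the space of matrices with both rows in $\cH$. The principal parts of $D$ and $L$ have constant coefficients and do not act on the fiber of $E$, so their interior estimates hold in infinite rank too. These estimates show that, for each $y\in\Om$, an equivalent norm on $\cH$ is given by
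\begin{equation}
\|\psi\|_y^2=\frac1{\pi^2}\int_\Om\frac{|\psi|^2}{r^2}.
\end{equation}

For a section $s$ of $E$ put $\Theta(s)=-\frac12\na_\mu s\,e_\mu^\da$. Our governing equation is
\begin{equation}\label{gov}
\Theta(s)=\phi_0+x^\da\phi_1,\qquad \phi_0,\phi_1\in\cH^2.
\end{equation}
Given a solution, write $\Phi_y=\phi_0+y^\da\phi_1\in\cH^2$. Then $\Theta(s)=\Phi_y+z^\da\phi_1$, and so
\begin{equation}\label{grad}
\na_\mu s(y)=-\tr(\Phi_y(y)e_\mu).
\end{equation}

\begin{lemma}\label{reduce}
On $\Om\setminus\{y\}$, let $s$ be smooth, let $D\Phi=0$, and define $\phi_1$ by $\Theta(s)=\Phi+z^\da\phi_1$. Then $D\phi_1=0$ is equivalent to $Ls=4\tr\phi_1$, and also to
\begin{equation}\label{scalar}
L(r^{-2}s)+4r^{-4}\tr(z\Phi)=0.
\end{equation}
\end{lemma}

\begin{proof}
Since $F_A$ is self-dual and $\dd x^\da\wedge\dd x$ is anti-self-dual, $D\Theta(s)$ equals $\frac12Ls$ times the unit matrix. By (\ref{quat}), $D(z^\da\phi_1)=2\tr\phi_1+z^\da D\phi_1$. This proves the first equivalence. The second follows from
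\[
\tr\phi_1=-r^{-2}\big(z_\mu\na_\mu s+\tr(z\Phi)\big),\qquad
L(r^{-2}s)=r^{-2}Ls+4r^{-4}z_\mu\na_\mu s.\qedhere
\]
\end{proof}

Now let $\De$ be a regular datum. Set $\sigma=pb$ and $\Psi=\sigma f$. For $w\in W$ define the spinors $\sigma_w=\sigma(w\otimes\cdot)$ and $\psi_w=\Psi(w\otimes\cdot)$, and write $\tau w=\psi_w$. Put $h_\mu=\pa_\mu h$. The quadratic part of (\ref{ADHM}) gives $b^\da b=h_\infty\otimes1$ for a constant operator $h_\infty\geq0$.

\begin{lemma}\label{direct}
The connection $A_\De$ is self-dual. For $w\in W$ and $y\in\Om$ we have $\psi_w\in\cH$ and
\begin{equation}\label{riesz}
\|\psi_w\|_y^2\leq\la w,f(y)w\ra .
\end{equation}
For $c\in V$, the triple $Tc=(pc,\tau a^\da c,\tau b^\da c)$ solves {\rm(\ref{gov})}, with $\Phi_y=\tau\De(y)^\da c$.
\end{lemma}

\begin{proof}
Write $\De^\da b=Y_\nu\otimes e_\nu^\da$. Differentiating (\ref{ADHM}) gives $Y_\nu^\da e_\mu^\da e_\nu+Y_\nu e_\nu^\da e_\mu=h_\mu$. Hence the $Y_\nu$ are self-adjoint, and
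\begin{equation}\label{Db}
\De^\da b=\tfrac12h_\nu e_\nu^\da .
\end{equation}
From (\ref{proj}) we get $p\,\pa_\mu p=-\Psi e_\mu\De^\da$. Therefore
\begin{equation}\label{curv}
\na_\mu(pc)=-\Psi e_\mu\De^\da c,\qquad F_{\mu\nu}=p[\pa_\mu p,\pa_\nu p]p=2\Psi e_{\mu\nu}\sigma^\da\quad(\mu\neq\nu).
\end{equation}
The second formula shows self-duality. The first is the equation in (\ref{gov}) for $Tc$. Together with (\ref{Db}) it also gives
\begin{equation}\label{der}
\na_\mu\sigma=-\tfrac12\Psi h_\nu e_\mu e_\nu^\da,\qquad
\na_\mu\Psi=-\Psi\big(\tfrac12h_\nu e_\mu e_\nu^\da+h_\mu\big)f .
\end{equation}
Thus $\na_\mu\Psi\,e_\mu=0$ by (\ref{quat}).

It remains to prove (\ref{riesz}). For $\vep>0$ the operator $f_\vep=(h+\vep)^{-1}$ is smooth on all of $\R^4$, and (\ref{Db}) gives
\[
-\pa^2f_\vep=8f_\vep h_\infty f_\vep-2f_\vep h_\mu f_\vep h_\mu f_\vep
=4f_\vep\tr\big(b^\da(1-\De f_\vep\De^\da)b\big)f_\vep\geq0 .
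\]
So $\la w,f_\vep w\ra$ is a nonnegative superharmonic function. It therefore dominates the convolution of $-\pa^2\la w,f_\vep w\ra$ with $1/(4\pi^2|x|^2)$. On $\Om$ this density tends to $4|\psi_w|^2$ as $\vep\to0$, and Fatou's lemma gives (\ref{riesz}).
\end{proof}

\begin{lemma}\label{sig}
For $u\in W$ and $y\in\Om$ we have, on $\Om\setminus\{y\}$,
\begin{equation}\label{sigma}
L\sigma_u=4\psi_{h_\infty u},\qquad
r^{-2}\psi_{h(y)u}=\psi_{h_\infty u}-\tfrac12D^*(r^{-2}\sigma_uz).
\end{equation}
Moreover $\sigma_uz=-p\De(y)(u\otimes\cdot)$.
\end{lemma}

\begin{proof}
The first identity is $Ls=4\tr\phi_1$ for the vectors $c=b(u\otimes\epsilon)$, $\epsilon\in\C^2$. By (\ref{der}) and (\ref{quat}),
\[
D^*(r^{-2}\sigma z)=2r^{-2}(z_\nu\Psi h_\nu-\sigma).
\]
The expansion $h(y)=h(x)-z_\nu h_\nu(x)+r^2h_\infty$ now gives the second identity. The last statement follows from $\De(y)=\De(x)-bz$ and $p(x)\De(x)=0$.
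\end{proof}

\section{Construction of the ADHM data}

In this section $A$ is an arbitrary self-dual field on $\Om$. Let $\dot H$ be the completion of $C_0^\infty(\Om,E)$ in the norm $\|\na v\|_{L^2}$. Kato's inequality $|\dd|v||\leq|\na v|$ and Hardy's inequality in $\R^4$ give
\begin{equation}\label{hardy}
\int_\Om\frac{|v|^2}{r^2}\leq\int_\Om|\na v|^2,\qquad v\in\dot H.
\end{equation}
By the covariance of the conformal Laplacian, $s$ is a Dirichlet section exactly when $s/(1+|x|^2)\in\dot H$. Let $\chi\in C_0^\infty(\Om)$ equal $1$ near $y$. For smooth $s$, (\ref{hardy}) shows that the condition is also equivalent to $(1-\chi)r^{-2}s\in\dot H$.

Let $V_A$ be the space of solutions $c=(s,\phi_0,\phi_1)$ of (\ref{gov}) in which $s$ is a smooth Dirichlet section.

\begin{lemma}\label{bij}
For every $y\in\Om$ the map $c\mapsto(s(y),\Phi_y)$ is a bijection from $V_A$ onto $E_y\oplus\cH^2$. Every $c\in V_A$ satisfies
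\begin{equation}\label{weight}
\int_{\Om\cap\{r>1\}}\frac{|r^{-2}s|^2+|\phi_1|^2}{r}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $s(y)=0$ and $\Phi_y=0$. By (\ref{grad}), $s$ vanishes to second order at $y$, so $v=r^{-2}s$ lies in $\dot H$. By Lemma \ref{reduce}, $Lv=0$ away from $y$. A point has zero capacity, so $Lv=0$ weakly on $\Om$, and hence $v=0$. Then $z^\da\phi_1=0$, and $c=0$.

Conversely, let $\zeta\in E_y$ and $\Phi\in\cH^2$ be given. Choose $s_0\in C_0^\infty(\Om,E)$ with $s_0(y)=\zeta$ and $\Theta(s_0)(y)=\Phi(y)$. Away from $y$ define
\[
g=L(r^{-2}s_0)+4r^{-4}\tr(z\Phi)=r^{-2}Ls_0+4r^{-4}\tr\big(z(\Phi-\Theta(s_0))\big).
\]
Then $g=O(r^{-2})$ near $y$, and $|g|\leq Cr^{-3}|\Phi|$ outside the support of $s_0$. Thus $r(1+r)g\in L^2$. By (\ref{hardy}) and the Riesz representation theorem there is a $v\in\dot H$ with $Lv=-g$. It is smooth away from $y$. Put
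\[
s=s_0+r^2v,\qquad \phi_1=r^{-2}z\,(\Theta(s)-\Phi),\qquad \phi_0=\Phi-y^\da\phi_1 .
\]
Then (\ref{scalar}) holds, so $D\phi_1=0$ away from $y$. Also
\begin{equation}\label{phi}
|\phi_1|\leq C\big(r^{-1}|\Theta(s_0)-\Phi|+|v|+r|\na v|\big),
\end{equation}
and hence $r^{-1}\phi_1\in L^2(\Om)$. A point is removable for an $L^2$ solution of the Dirac equation. Therefore $\phi_0,\phi_1\in\cH^2$.

The section $s$ lies in $H^1_{\rm loc}$ and satisfies (\ref{gov}), so it is smooth at $y$ as well. Since $r^{-3}(s-s_0)=v/r\in L^2$, we have $s(y)=\zeta$. Finally $(1-\chi)r^{-2}s\in\dot H$. This proves surjectivity.

To obtain (\ref{weight}), let $\omega=\min\{1+r,N\}^{1/2}$, so that $|\dd\omega|\leq\omega/(2r)$. Test $Lv=-g$ against $\omega^2v$ and use (\ref{hardy}). In $L^2$ norms this gives
\[
\|\na(\omega v)\|^2=\|v\,\dd\omega\|^2-\re\la\omega g,\omega v\ra
\leq\tfrac14\|\na(\omega v)\|^2+\|r\omega g\|\,\|\na(\omega v)\| .
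\]
So $\|\na(\omega v)\|$ is bounded as $N\to\infty$. By (\ref{hardy}) again, $(1+r)(r^{-2}|v|^2+|\na v|^2)$ is integrable. Now (\ref{weight}) follows from (\ref{phi}).
\end{proof}

\begin{lemma}\label{norm}
For $c\in V_A$, the number
\begin{equation}\label{N}
\|c\|^2=|s(y)|^2+\|\Phi_y\|_y^2
\end{equation}
does not depend on $y\in\Om$.
\end{lemma}

\begin{proof}
Consider the vector field
\begin{equation}
X^y_\mu=r^{-2}\re\la s,\tr(\Phi_ye_\mu)\ra+\tfrac14\pa_\mu(r^{-2}|s|^2).
\end{equation}
Away from $y$, the equation $D\Phi_y=0$ shows that the first term has divergence
\[
r^{-2}\re\la\na_\mu s,\tr(\Phi_ye_\mu)\ra-2r^{-4}\re\la s,\tr(z\Phi_y)\ra .
\]
By (\ref{scalar}), the second term has divergence
\[
\tfrac12r^{-2}|\na s|^2+2r^{-4}\re\la s,\tr(z\Phi_y)\ra .
\]
On the other hand,
\[
r^2|\phi_1|^2=|\Theta(s)-\Phi_y|^2=\tfrac12|\na s|^2+\re\la\na_\mu s,\tr(\Phi_ye_\mu)\ra+|\Phi_y|^2 .
\]
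Including the point mass in $\pa^2r^{-2}=-4\pi^2\delta_y$, we obtain the identity of distributions
\begin{equation}\label{div}
\pa_\mu X_\mu^y=|\phi_1|^2-r^{-2}|\Phi_y|^2-\pi^2|s(y)|^2\delta_y\qquad\text{on }\Om .
\end{equation}

We may test (\ref{div}) against any $\eta\in C_0^\infty(\R^4)$, with no term from $\pa\Om$. Indeed $X^y_\mu=\re\la s,Y_\mu\ra$, where
\[
Y_\mu=r^{-2}\tr(\Phi_ye_\mu)+\tfrac12r^{-2}\na_\mu s-\tfrac12r^{-4}z_\mu s .
\]
Since $Ls=4\tr\phi_1$, both $Y$ and $\na_\mu Y_\mu$ are square-integrable on every bounded subset of $\Om$ which stays away from $y$. Moreover $\eta(1-\chi)s$ is an $H^1$ limit of sections compactly supported in such a subset. This justifies the integration by parts.

Now subtract the identities (\ref{div}) for two points $y,y'$. The terms $|\phi_1|^2$ cancel, and the remaining terms are integrable. We have $\Phi_y-\Phi_{y'}=(y-y')^\da\phi_1$ and $|\na s|\leq C(|\Phi_y|+r|\phi_1|)$. Hence, for large $r$,
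\[
|X^y-X^{y'}|\leq C\,|r^{-2}s|\,\big(|\phi_1|+r^{-1}|\Phi_y|+|r^{-2}s|\big).
\]
By (\ref{weight}), $r^{-1}|X^y-X^{y'}|$ is integrable at infinity. Take $\eta=1$ for $r\leq N$ and $\eta=0$ for $r\geq2N$, with $|\dd\eta|\leq C/N$. Letting $N\to\infty$ proves the lemma.
\end{proof}

\begin{lemma}\label{exist}
Give $V_A$ the norm {\rm(\ref{N})}, let $W_A=\cH$, and define $\De_A(y)^\da c=\Phi_y$ for $y\in\R^4$. Then $\De_A$ is a minimal datum on $\Om$. Its connection is canonically isomorphic to $A$, and its map $\tau$ is the identity.
\end{lemma}

\begin{proof}
By Lemmas \ref{bij} and \ref{norm}, $V_A$ is a Hilbert space, and for every $y\in\Om$ the map
\begin{equation}\label{unitary}
V_A\to E_y\oplus(\cH^2,\|\cdot\|_y),\qquad c\mapsto(s(y),\Phi_y),
\end{equation}
is unitary. Using two different points $y$, we see that $a^\da c=\phi_0$ and $b^\da c=\phi_1$ are bounded operators.

Let $f(y)$ be the positive invertible operator on $W_A$ which represents the form $\|\cdot\|_y^2$. Unitarity of (\ref{unitary}) gives $\De_A(y)^\da\De_A(y)=f(y)^{-1}\otimes1$. Thus (\ref{ADHM}) holds on $\Om$. It is a polynomial condition, so it holds on $\R^4$. The datum is regular on $\Om$.

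The map $c\mapsto s(y)$ identifies $\ker\De_A(y)^\da$ isometrically with $E_y$, and it is smooth in $y$ by interior estimates. Under this identification the section $pc$ is $s$, which proves (M1). Let $c\in\ker\De_A(y)^\da$. The covariant derivative of $pc$ vanishes at $y$ for the connection of $\De_A$, by (\ref{curv}). It vanishes at $y$ for $A$, by (\ref{grad}). The values $s(y)$ fill $E_y$, so the two connections agree.

Comparing (\ref{curv}) and (\ref{grad}) for arbitrary $c$, and using the surjectivity of $\De_A(y)^\da$, we find $\psi_w(y)=w(y)$ for all $w\in\cH$. So $\tau$ is the identity. A nonzero summand of rank zero would give $\tau$ a kernel, and therefore (M2) holds.
\end{proof}

Taking $\Phi_y=0$ in (\ref{scalar}), we see that $p(x)p(y)/(4\pi^2|x-y|^2)$ is the Dirichlet Green function of $L$. Thus the propagator formula of \cite{CFTG} is valid in every self-dual background.

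\section{Uniqueness of the ADHM data}

\begin{lemma}\label{unique}
Let $\De$ be regular and satisfy {\rm(M1)}, and put $A=A_\De$. Then $\De\cong\De_A\oplus\De_0$, where $\De_0$ has rank zero and is carried by the spaces
\[
V_0=\ker T,\qquad W_0=\{u\in W:\sigma_u\equiv0\}.
\]
If $\De$ is minimal, then $T:V\to V_A$ is unitary and {\rm(\ref{riesz})} is an equality.
\end{lemma}

\begin{proof}
By Lemma \ref{direct} and (M1), $T$ maps $V$ into $V_A$. Fix $y\in\Om$, and let $W_y$ denote $W$ with the inner product $\la\cdot,f(y)\cdot\ra$. By (\ref{proj}), the map $c\mapsto(p(y)c,\De(y)^\da c)$ is unitary from $V$ onto $E_y\oplus W_y^2$. In terms of this map and (\ref{unitary}),
\begin{equation}\label{block}
T=1\oplus\tau\oplus\tau .
\end{equation}
So $T$ is a contraction by (\ref{riesz}), and it maps $E_y$ isometrically onto $\ker\De_A(y)^\da$. This is true at every point of $\Om$. A contraction satisfies $T^\da Tc=c$ on each vector whose norm it preserves. Hence $T^\da T=1$ on the closed span $V_1$ of all the fibers $E_x$.

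Let $\Sigma\subset W_y$ be the closed span of the two components of the vectors $\De(y)^\da c$, $c\in V_1$. Define $\Sigma_A\subset\cH$ in the same way from $\De_A$. By (\ref{block}), $\tau$ maps $\Sigma$ isometrically onto $(\Sigma_A,\|\cdot\|_y)$.

A vector $w$ is orthogonal to $\Sigma$ in $W_y$ exactly when $p(x)\De(y)(f(y)w\otimes\cdot)=0$ for all $x\in\Om$. By Lemma \ref{sig} this means that $u=f(y)w$ lies in $W_0$. The two identities (\ref{sigma}) then give first $\psi_{h_\infty u}=0$ and next $\psi_w=0$. Applied to $\De_A$, for which $\tau$ is the identity, this shows that $\Sigma_A=\cH$. Applied to $\De$, it shows that $\tau$ is a partial isometry of $W_y$ onto $(\cH,\|\cdot\|_y)$ with kernel $h(y)W_0$.

It follows from (\ref{block}) that $TT^\da=1$ and that $\ker T=\De(y)(W_0\otimes\C^2)$ for every $y\in\Om$. So $a$ and $b$ restrict to a datum of rank zero on $(V_0,W_0)$. Now take adjoints in $\De_A(x)^\da T=\tau\De(x)^\da$, using the original inner products. This gives $T^\da\De_A(x)=\De(x)\tau^\da$. The map $\tau^\da$ is an isomorphism onto $(h(y)W_0)^\perp$, which is a closed complement of $W_0$. The map $T^\da$ is an isometry onto $V_0^\perp$. This is the required decomposition, and under (M2) the summand $\De_0$ vanishes.
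\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Self-duality and existence are Lemmas \ref{direct} and \ref{exist}. An isomorphism of fields $A\to A'$ carries solutions of (\ref{gov}) to solutions, and so induces an isomorphism $\De_A\to\De_{A'}$. By Lemma \ref{unique} it lifts to any minimal data for the two fields. Conversely, suppose that $(U,K)$ induces the given isomorphism of fields. The definition of $T$ shows that $T'UT^{-1}$ is the induced map $V_A\to V_{A'}$. Hence $U$ is unique. So is $K$, because $\De'(y)$ is injective.

Finally, let $\R^4\setminus\Om$ have zero capacity and let $\De$ be regular. Put $v=pc/(1+|x|^2)$. Then $|v|\leq\|c\|/(1+|x|^2)$, and $\na v\in L^2$ by Lemma \ref{direct}. Hence $v$ is approximated, in the norm of $\dot H$, by its cut-offs to large balls. For a given closed ball there are smooth functions $0\leq\chi_j\leq1$ which equal $1$ near the part of $\R^4\setminus\Om$ in that ball and tend to $0$ in $H^1$. Since $v$ is bounded, multiplying its cut-off by $1-\chi_j$ gives approximations with compact support in $\Om$. Thus $v\in\dot H$, which is (M1).
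\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, each isomorphism $A_\De\to\gamma^*A_\De$ comes from a unique $U_\gamma$ implementing $\gamma$. Uniqueness makes this assignment compatible with composition. This proves (i).

For (ii), lift a field on $\Hy^3\times S^1$ to a bundle $E'$ on $\Hy^3\times\R$, and set $E_x=\bigoplus_{\delta(y)=x}E'_y$. The preimages of a small ball in $\Om_0$ all project into one compact subset of $\Hy^3\times S^1$. In radial gauges on these preimages, the connection forms and each of their derivatives are therefore uniformly bounded. So $E$ carries a self-dual field which is smooth in the operator norm. Periodicity gives a lift of $\gamma_\beta$ to $E$, and $E'$ is a sheet. The plane $\R^4\setminus\Om_0$ has zero capacity, so Theorem \ref{main} turns these objects into a triple as stated.

Conversely, a sheet is parallel and hence self-dual, and $U$ makes it descend to $\Hy^3\times S^1$. The two constructions are inverse to each other by the uniqueness in Theorem \ref{main}.
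\end{proof}

\section{Calculation of the charge}

Let $\De$ be the minimal datum of a field of finite rank $n$.

\begin{lemma}\label{modes}
The map $u\mapsto\pi^{-1}\psi_{h_\infty u}$ extends to a unitary map from the completion of $W$ in the norm $\la u,h_\infty u\ra^{1/2}$ onto $\cK$. Consequently $\pi^2\rho=\Tr(\Psi h_\infty\Psi^\da)$.
\end{lemma}

\begin{proof}
The operator $h_\infty$ is injective, since its kernel lies in $W_0=0$. By Lemma \ref{sig} and (M1), the entries of $(1-\chi)r^{-2}\sigma_uz$ lie in $\dot H$. The spinor $\chi r^{-2}\sigma_uz$ has compact support and lies in $W^{1,1}$. So (\ref{sigma}) shows that $\psi_{h_\infty u}\in\cK$, and its last term pairs to zero with $\cK$.

Every element of $\cK\subset\cH$ has the form $\psi_w$. Equality in (\ref{riesz}) now gives
\[
\int_\Om\la\psi_w,\psi_{h_\infty u}\ra=\int_\Om r^{-2}\la\psi_w,\psi_{h(y)u}\ra=\pi^2\la w,u\ra,\qquad \psi_w\in\cK .
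\]
The choice $w=h_\infty u$ shows that the map is isometric. The same identity shows that no nonzero element of $\cK$ is orthogonal to its range. Identify the completion with $W$ by means of $h_\infty^{1/2}$. Evaluation at $x$ then becomes $\pi^{-1}\Psi(x)h_\infty^{1/2}$, and the formula for $\rho$ follows.
\end{proof}

The next calculation replaces the finite-dimensional formula for the action density in terms of $\log\det h$ \cite{Osborn79}. That determinant has no meaning here.

\begin{proof}[Proof of Theorem \ref{index}]
Define
\begin{equation}\label{m}
m=\Tr(\Psi\sigma^\da)=\tfrac18\Tr(\pa_\mu p\,\pa_\mu p).
\end{equation}
Write $b=b_0h_\infty^{1/2}$ with $b_0$ an isometry. Then $m=\Tr(\Psi h_\infty^{1/2}\,b_0^\da p)$. The Schwarz inequality and Lemma \ref{modes} give $m^2\leq n\pi^2\rho$.

Split $G=\sigma^\da\sigma$ as $G_0\otimes1+G'$ with $\tr G'=0$. By (\ref{proj}) and (\ref{Db}),
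\begin{equation}\label{G}
h_\mu fh_\mu=4(h_\infty-G_0),\qquad \sum_{\mu\neq\nu}h_\mu fh_\nu e_{\mu\nu}=-4G' .
\end{equation}
We also have
\[
\sum_{\mu\neq\nu}e_{\mu\nu}Ge_{\mu\nu}=4\sum_{j=1}^3e_jGe_j=-12G_0+4G' .
\]
The equation $D^*D\Psi=0$ reads $\na_\mu\na_\mu\Psi=\frac12\sum_{\mu\neq\nu}F_{\mu\nu}\Psi e_{\mu\nu}$. Hence (\ref{curv}) gives
\begin{equation}\label{t1}
(\na_\mu\na_\mu\Psi)\sigma^\da=\Psi(-12G_0+4G')\Psi^\da=\tfrac12\sum_{\mu<\nu}F_{\mu\nu}^2 .
\end{equation}
Next use (\ref{der}), the relation $e_\nu e_\mu^\da=2\delta_{\mu\nu}-e_\mu e_\nu^\da$, the equation $D\Psi=0$, and (\ref{G}). We get
\begin{align}
\na_\mu\Psi(\na_\mu\sigma)^\da&=-\na_\mu\Psi\,h_\mu\Psi^\da
=\Psi\big(\tfrac12h_\nu fh_\mu e_\mu e_\nu^\da+h_\mu fh_\mu\big)\Psi^\da\nonumber\\
&=\Psi(6h_\infty-6G_0+2G')\Psi^\da .\label{t2}
\end{align}
Finally, $\Psi(\na_\mu\na_\mu\sigma)^\da=-4\Psi h_\infty\Psi^\da$ by (\ref{sigma}). Adding this to (\ref{t1}) and twice (\ref{t2}) yields
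\[
\na_\mu\na_\mu(\Psi\sigma^\da)=8\Psi h_\infty\Psi^\da+\sum_{\mu<\nu}F_{\mu\nu}^2 .
\]
The trace of this identity completes the proof of (\ref{local}).

Now let $\Om=\R^4$. By Corollary \ref{cor} and (\ref{m}), $m$ is $\Gamma$-invariant. Take the characteristic function of the $2N$-neighborhood of an orbit, and convolve it with a radial mollifier of radius $N$. This gives an invariant cut-off function $\eta$ with $|\pa^2(\eta^4)|\leq C\eta^2/N^2$. In the quotient, $\dd\eta$ is supported in a shell $\mathcal S_N$ of volume at most $CN^4$, and $\mathcal S_N$ leaves every compact set as $N\to\infty$. By (\ref{local}) and the Schwarz inequality,
\begin{equation}\label{error}
\Big|\int_{\R^4/\Gamma}\eta^4\big(8\pi^2\rho-|F_A|^2\big)\Big|
=\Big|\int_{\mathcal S_N}m\,\pa^2(\eta^4)\Big|
\leq C\Big(n\int_{\mathcal S_N}\eta^4\rho\Big)^{1/2}.
\end{equation}
If $\int|F_A|^2$ is finite, then (\ref{error}) bounds $\int\eta^4\rho$ uniformly in $N$, so $\int\rho$ is finite. If $\int\rho$ is finite, the right-hand side of (\ref{error}) tends to zero. This proves (\ref{dim}) in all cases.
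\end{proof}

For trivial $\Gamma$ and finite action, it follows that $\dim W=Q(A)$ and that $b$ is injective. The datum is then regular at infinity too. We thus recover the theorem of \cite{ADHM}, together with Uhlenbeck's extension of such a field to $S^4$ \cite{Uhlenbeck}. For infinite action, we learn that every self-dual field of finite rank on $\R^4$ has infinitely many square-integrable zero modes.

\section{Construction of rotating calorons}

Write $\Lambda=\diag(\e^{\ii\omega_1},\dots,\e^{\ii\omega_n})$ and $\xi_l=\omega_l-\theta$. Choose the $\omega_l$ so that all the $\xi_l$ lie in one open interval $(\xi_0,\xi_0+2\pi)$. On the circle $\R/2\pi\Z$, with coordinate $\xi$, take
\[
W=H^1(S^1,\C^k),\qquad V=\big(L^2(S^1,\C^k)\otimes\C^2\big)\oplus\C^n .
\]
Given $k\times k$ matrix functions $\alpha,\lambda$, columns $\hat I_l$, and rows $\hat J_l$, define
\begin{gather*}
B_1u=-\ii u'+\alpha u,\qquad (B_2u)(\xi)=\lambda(\xi)u(\xi+\theta),\\
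(C_1u)_l=\hat J_lu(\omega_l),\qquad (C_2u)_l=\hat I_l^\da u(\xi_l),
\end{gather*}
and
\begin{equation}\label{nahm}
\De(x)=\begin{pmatrix}B_1-z_1&-(B_2-z_2)^*\\ B_2-z_2&(B_1-z_1)^*\\ C_1&C_2\end{pmatrix}.
\end{equation}
Here $*$ is the formal $L^2$ adjoint. Condition (\ref{ADHM}) says that the two columns have orthogonal ranges and define the same norm on $W$. After an integration by parts this becomes
\begin{gather}
-\ii\lambda'+\alpha\lambda-\lambda\,\alpha(\cdot+\theta)+\sum_l\hat I_l\hat J_l\,\delta_{\xi_l}=0,\label{cx}\\
-\ii(\alpha-\alpha^\da)'+[\alpha^\da,\alpha]+(\lambda^\da\lambda)(\cdot-\theta)-\lambda\lambda^\da
+\sum_l\big(\hat J_l^\da\hat J_l\,\delta_{\omega_l}-\hat I_l\hat I_l^\da\,\delta_{\xi_l}\big)=0.\label{real}
\end{gather}
These are Nahm equations with a delay, of the kind introduced in \cite{CorkH}; for $\theta=0$ see \cite{Nahm,KvB}. Following the strategy of Donaldson \cite{D84b}, we solve (\ref{cx}) first and then vary within a complex gauge orbit. A map $g\in H^1(S^1,GL_k(\C))$ acts by
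\begin{equation}\label{gauge}
\alpha\mapsto g\alpha g^{-1}+\ii g'g^{-1},\quad \lambda\mapsto g\lambda\,g(\cdot+\theta)^{-1},\quad
\hat I_l\mapsto g(\xi_l)\hat I_l,\quad \hat J_l\mapsto\hat J_l\,g(\omega_l)^{-1},
\end{equation}
and this action preserves (\ref{cx}).

Let $(M,B,I,J)$ represent a point of $\cN_{n,k}$. Denote the columns of $I$ by $I_l$ and the rows of $J$ by $J_l$. Choose a smooth $Y:\R\to GL_k(\C)$ with $Y(\xi+2\pi)=Y(\xi)M$. On $(\xi_0,\xi_0+2\pi)$ set
\begin{equation}\label{initial}
\begin{gathered}
\alpha=\ii Y'Y^{-1},\qquad \lambda(\xi)=Y(\xi)\Big(B-\ii\sum_{\xi_l<\xi}I_lJ_l\Big)Y(\xi+\theta)^{-1},\\
\hat I_l=Y(\xi_l)I_l,\qquad \hat J_l=J_lY(\omega_l)^{-1}.
\end{gathered}
\end{equation}
By (\ref{matrix}), the periodic extension of $\lambda$ has no jump at $\xi_0$, so (\ref{cx}) holds. Since $Y$ is a fundamental solution of $B_1Y=0$, the orbit of (\ref{initial}) under (\ref{gauge}) and the point of $\cN_{n,k}$ determine each other.

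Call a subbundle of $S^1\times\C^k$ \emph{invariant} if it is spanned by local solutions of $B_1u=0$ and is preserved by $B_2$. Such a subbundle is the image under $Y$ of a subspace preserved by $M$ and $B$. Stability therefore gives the following property, at every point of the orbit.
\begin{enumerate}
\item[(S)] An invariant subbundle which contains all the $\hat I_l$ is the whole bundle. An invariant subbundle which is annihilated by all the $\hat J_l$ is zero.
\end{enumerate}

\begin{lemma}\label{KN}
The orbit contains a solution of {\rm(\ref{real})} with $\alpha$ and $\lambda$ bounded. The solution is unique up to unitary gauge transformations.
\end{lemma}

\begin{proof}
Consider the functional
\[
\mathcal E=\int_{S^1}\Big(\tfrac12|\alpha-\alpha^\da|^2+|\lambda|^2\Big)\dd\xi+\sum_l\big(|\hat I_l|^2+|\hat J_l|^2\big).
\]
Let $\kappa\in H^1$ be Hermitian. Along $g=\e^{t\kappa}$, the derivative of $\mathcal E$ is $-2$ times the pairing of $\kappa$ with the left-hand side of (\ref{real}). The second derivative is four times the squared norm of the velocity of $(\alpha,\lambda,\hat I,\hat J)$. So the solutions of (\ref{real}) are the critical points of $\mathcal E$ on the orbit, and polar decomposition gives uniqueness.

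Take a minimizing sequence $g_j$, acting on (\ref{initial}), with fields $\alpha_j,\lambda_j$. After unitary gauge transformations we may assume that the Hermitian part of $\alpha_j$ is a constant matrix of operator norm at most $1$. Then $\alpha_j$ and $\lambda_j$ are bounded in $L^2$, and we may assume that they converge weakly. We have
\begin{equation}\label{inter}
\ii g_j'=\alpha_jg_j-g_j\alpha,\qquad g_j\lambda=\lambda_j\,g_j(\cdot+\theta).
\end{equation}
Thus $g_j/\|g_j\|_\infty$ is bounded in $H^1$. A subsequence converges uniformly to a nonzero $g_\infty$ which satisfies the limits of the equations (\ref{inter}). Its kernel is therefore a proper invariant subbundle.

If $\|g_j\|_\infty\to\infty$, this kernel contains all the $\hat I_l$, because $g_j(\xi_l)\hat I_l$ is bounded. This contradicts (S). Similarly, if $\|g_j^{-1}\|_\infty\to\infty$, the image of a limit of $g_j^{-1}/\|g_j^{-1}\|_\infty$ is a nonzero invariant subbundle annihilated by the $\hat J_l$. This again contradicts (S).

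Hence a subsequence of $g_j$ converges, uniformly and weakly in $H^1$, to an invertible limit. By lower semicontinuity the limit minimizes $\mathcal E$. The resulting $\lambda$ is bounded. The Hermitian part of the resulting $\alpha$ is constant, and (\ref{real}) shows that $(\alpha-\alpha^\da)'$ is a finite measure. So $\alpha$ is bounded too.
\end{proof}

From now on, $\De$ is the datum (\ref{nahm}) of this solution. Direct substitution shows that the screw motion $\gamma$ is implemented by
\begin{equation}\label{U}
U_\gamma=\big(\e^{\ii\xi}\otimes\diag(1,\e^{\ii\theta})\big)\oplus\Lambda ,
\end{equation}
and that the accompanying operator on $W$ is a constant multiple of $\e^{\ii\xi}$.

\begin{lemma}\label{decay}
The datum $\De$ is regular of rank $n$ on $\R^4$ and is minimal. Its connection has the decay stated in Theorem \ref{rot}.
\end{lemma}

\begin{proof}
The operator $\De(x)$ is Fredholm of index $-n$. If it had a kernel, then (\ref{ADHM}) would give a nonzero $u$ with $B_1u=z_1u$, $B_2u=z_2u$, and $C_1u=0$. The line bundle spanned by $u$ would contradict (S). So $\De$ is regular of rank $n$.

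Since $\alpha$ and $\lambda$ are bounded, there is a constant $c_0>0$ such that, for large $R$,
\begin{equation}
\la u,h(x)u\ra\geq\tfrac14\big(\|(-\ii\pa_\xi-\re z_1)u\|_{L^2}^2+R^2\|u\|_{L^2}^2\big)\geq c_0R\,\|u\|_\infty^2 .
\end{equation}
Let $p_\infty$ be the projection of $V$ onto $\C^n$. The second bound gives $\|(1-p)p_\infty\|=O(R^{-1/2})$. Both projections have rank $n$, so $\|p-p_\infty\|=O(R^{-1/2})$. The first bound gives $bfb^\da\leq4R^{-2}(1-p_\infty)$. Hence $m=\Tr(p\,bfb^\da)=O(R^{-3})$. By (\ref{curv}) and (\ref{m}), it follows that $|F_A|=O(R^{-3})$ and $\|\dd p\|=O(R^{-3/2})$.

Thus $E_x$ is the graph of a map $Z:\C^n\to(\C^n)^\perp$ with $\|Z\|=O(R^{-1/2})$ and $\|\dd Z\|=O(R^{-3/2})$. In the frame $v=(1+Z)(1+Z^\da Z)^{-1/2}$ we have $v^\da\dd v=O(R^{-2})$. By (\ref{U}), $\gamma$ acts by $\Lambda$ in this frame.

Condition (M1) is automatic on $\R^4$. To verify (M2), consider the splitting of Lemma \ref{unique}, and write $W=W_0\oplus W_1$. The space $V_0$ is orthogonal to all the fibers $E_x$, and hence to their limit $\C^n$. Since $b$ respects the splitting, $W_0$ and $W_1$ are orthogonal in $L^2$. It follows that $V_0=\overline W_0\otimes\C^2$, where $\overline W_0$ is the closure in $L^2$.

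The orthogonal projection onto $\overline W_0$ preserves $H^1$. It commutes with $\e^{\ii\xi}$, because $W_0$ is preserved by the symmetries $\gamma^{\pm1}$. So it is multiplication by an $H^1$ family of projections, and $W_0$ is the space of $H^1$ sections of a subbundle. The inclusion $\De(x)(W_0\otimes\C^2)\subset V_0$ says that this subbundle is invariant and is annihilated by the $\hat J_l$. By (S) it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rot}]
Lemmas \ref{KN} and \ref{decay} give the field and its decay. By Lemma \ref{modes}, $\cK$ is isomorphic to $L^2(S^1,\C^k)$, on which $\gamma$ acts as $\e^{\ii\xi}$ times a constant phase. This is the sum of $k$ copies of the regular representation of $\Z$. By (\ref{dim}), the charge is $k$.

Suppose that two points of $\cN_{n,k}$ give isomorphic fields on the quotient. By Theorem \ref{main} there is an isomorphism $(U,K)$ of their data which commutes with $U_\gamma$. The relation $Ub=bK$ shows that $K$ extends to a unitary operator on $L^2$, and that $U=(K\otimes1)\oplus u$ with $u\in U(n)$. By (\ref{U}), $u$ commutes with $\Lambda$ and $K$ commutes with $\e^{\ii\xi}$. Since $K$ preserves $H^1$, it is a unitary gauge transformation. The two orbits, and hence the two points, therefore differ by the action of $u$. The converse follows from the uniqueness in Lemma \ref{KN}.
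\end{proof}

To sum up, Sections 4 and 5 attach to every self-dual field a unique minimal solution of the ADHM equations. Because it is unique, this solution inherits every conformal symmetry of the field, including the periodicity of a hyperbolic or rotating caloron. Section 6 measures the charge by its size, and Section 7 solves the equations for a screw motion of any angle.

\end{document}
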